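\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\hphi}{\hat{\phi}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}
\title[Almost homogeneous Poisson manifolds]
{Symplectic groupoids of almost homogeneous Poisson manifolds}
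\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Poisson manifold $M$ with a Poisson action of a Lie
bialgebra has a symplectic groupoid as soon as the orbits are transverse
to the symplectic leaves on a dense subset. This covers every Poisson
action with a dense open orbit, and it extends the results of Lu and of
Bursztyn, Iglesias-Ponte and Lu for Poisson homogeneous spaces. No
completeness is assumed. We construct the smallest source-connected
integration that has a multiplicative moment map, and we prove that it is
symplectic. When transversality holds everywhere, it is an explicit
Hausdorff subgroupoid of a Poisson groupoid $M\times G^*\times M$. Examples
show that density cannot be dropped, and that density alone does not give a
Hausdorff integration.
\end{abstract}
\maketitle

\section{Introduction}

A Poisson structure $\pi$ on a manifold $M$ turns $T^*M$ into a Lie
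algebroid $T^*(M,\pi)$. One calls $(M,\pi)$ {\it integrable} if this Lie
algebroid comes from a Lie groupoid or, equivalently \cite{MX}, if
$(M,\pi)$ has a symplectic groupoid in the sense of \cite{We}. Not every
Poisson manifold is integrable. The obstructions were determined by Crainic
and Fernandes \cite{CF1,CF2}.

For a Poisson homogeneous space $(G/H,\pi)$ of a Poisson Lie group, Lu
\cite{Lu-note} wrote $T^*(G/H,\pi)$ as a quotient of a transformation Lie
algebroid. Under closedness and completeness assumptions she also built a
Poisson groupoid over $G/H$, and showed it to be symplectic near the units.
After further partial results \cite{BCST,FI}, Bursztyn, Iglesias-Ponte and
Lu \cite{BIL} proved that all Poisson homogeneous spaces are integrable and
gave explicit symplectic groupoids. See \cite{Al1} for extensions to other
quotients. These constructions start from the principal bundle $G\to G/H$,
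so they do not apply to an equivariant compactification of $G/H$. For a
general Poisson action, the recent constructions in \cite{Al3} produce
symplectic groupoids under the hypothesis that the Lie algebroid $A_\sigma$
attached to the action in \cite{Lu-duke} is integrable.

In this paper we remove the assumption of homogeneity. Let a Lie bialgebra
$\g$ act on $(M,\pi)$ by a Poisson action $\sigma$, complete or not. Call
the action {\it transverse at $m$} if the orbit and the symplectic leaf
through $m$ together span $T_mM$. Our main result
(Theorems~\ref{th-int} and~\ref{th-main}) says that
{\it if the action is transverse on a dense subset, then $(M,\pi)$ is
integrable, and there is a canonical symplectic groupoid $\Sigma$ of
$(M,\pi)$ with a moment map to the dual group $G^*$}. Every
source-connected integration with such a moment map is mapped onto $\Sigma$
by a local diffeomorphism, and is therefore symplectic. The Lie algebroid
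$A_\sigma$ is integrable as well. Integrability is deduced from a necessary
and sufficient condition which holds for all Poisson actions. Its proof
combines Xu's morphism $T^*M\to\g^*$ \cite{Xu} with the density argument
that Crainic and Fernandes \cite[\S5]{CF1} used to recover and extend a
theorem of Debord \cite{De}.

The symplectic structure on $\Sigma$ comes from an explicit Poisson groupoid
$M\times G^*\times M$, which exists for every Poisson action. When the
action is transverse everywhere, we describe $T^*(M,\pi)$ through a
Lagrangian subalgebra of the double of $\g$ (Proposition~\ref{pr-P}), and we
cut out a Hausdorff symplectic groupoid in $M\times G^*\times M$ by one
equation (Theorem~\ref{th-transverse}). For $M=G/H$ this gives back Lu's
description of $T^*(G/H,\pi)$ and, under her assumptions, her groupoid.

The main result applies to all Poisson actions with a dense open orbit, such
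as those on wonderful compactifications \cite{EL}. It also applies to all
Poisson manifolds with finitely many torus orbits of symplectic leaves, such
as Bott--Samelson varieties \cite{ElL}. Examples~\ref{ex-nonint}
and~\ref{ex-nonH} show its limits. An open orbit whose complement has
arbitrarily small measure does not imply integrability, and transversality
off a hypersurface does not imply that a Hausdorff integration exists.

\subsection{Notation}\label{notation}
Lie algebras are finite dimensional. For a bivector field $\pi$ we put
$\tpi(\alpha)=\pi(\alpha,\cdot)$, and
$(X\wedge Y)(\alpha,\beta)=\alpha(X)\beta(Y)-\alpha(Y)\beta(X)$. On a Lie
group, $l_g$ and $r_g$ are the translations and their differentials, and
superscripts $l$ and $r$ mark left and right invariant tensor fields.

The arrow space of a Lie groupoid need not be Hausdorff, but its base and
its source fibers are. As in \cite{Lu-note}, $\gamma_1\gamma_2$ is defined
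when $t(\gamma_1)=s(\gamma_2)$. The Lie algebroid is $\ker s_*$ along the
units $1_m$, with anchor $t_*$ and the bracket of left invariant vector
fields $a^l$. The flow of $a^l$ exists as long as the flow of its anchor
does. For a symplectic groupoid $(\G,\pi_\G)$ of $(M,\pi)$ we take $t$ to be
Poisson. Then inversion is anti-Poisson, the units form a Lagrangian
submanifold, and $\alpha^l=\tpi_\G(t^*\alpha)$ identifies the Lie algebroid
of $\G$ with $T^*(M,\pi)$.

\section{Some facts on the integration of Lie algebroids}

\subsection{Monodromy}\label{monodromy}
Our reference here is \cite{CF1}. Let $A$ be a Lie algebroid over $M$ with
anchor $\rho$. Write $\sim$ for homotopy of $A$-paths. Homotopic paths have
the same end points, Lie algebroid morphisms preserve homotopy, and if $A$
is the Lie algebroid of a Lie groupoid, homotopic paths integrate to the
same arrow. For $m\in M$ let
\[
N_m(A)=\{v\in\ker\rho_m \mid \text{the constant path $v$ is homotopic to }0_m\}.
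\]
We use two results from \cite[\S4]{CF1}.

\smallskip
(A) The homotopy classes are the leaves of a foliation of finite codimension
on the Banach manifold of $A$-paths. For a connection on $A$, the map
sending a vector to its geodesic $A$-path is, near the zero section, a
transversal to this foliation.

(B) $A$ is integrable if and only if some neighborhood of the zero section
meets every $N_m(A)$ only in $0_m$.

\smallskip
In \cite{CF1} the elements of $N_m(A)$ are also required to be central in
$\ker\rho_m$. This does not affect (B). The ``if'' part above follows a
fortiori, and the ``only if'' part holds because the exponential map of a
Lie groupoid is injective near the zero section.

\subsection{Morphisms into a Lie algebra}\label{chart}
Let $K$ be a Lie group with Lie algebra $\fk$. A fiberwise linear map
$\phi:A\to\fk$ is a Lie algebroid morphism if
\begin{equation}\label{morphism}
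\phi[a,b]=\rho(a)\phi(b)-\rho(b)\phi(a)+[\phi(a),\phi(b)]
\end{equation}
for all sections $a,b$. Equivalently, the map $a\mapsto(\rho(a),\phi(a)^l)$
into vector fields on $M\times K$ preserves brackets. For such a $\phi$,
\begin{equation}\label{expN}
\exp\phi(v)=e\qquad\text{for all } v\in N_m(A).
\end{equation}

Fix $m_0\in M$. Choose sections $a_1,\dots,a_k$ of $A$ that form a frame
near $m_0$ and have compact support in a coordinate chart $\R^n$. For
$c\in\R^k$, let $a_c=\sum c_ia_i$ and let $\psi^c_\tau$ be the flow of
$\rho(a_c)$. Let $\Exp(m,c)$ be the $A$-path
$\tau\mapsto a_c(\psi^c_\tau(m))$, $0\le\tau\le1$. Below, $U$ is a small
open neighborhood of $m_0$ and $B$ is a small open ball about $0\in\R^k$. On
$U\times B$, the map $\Exp$ is the geodesic map of a connection for which
the $a_i$ are parallel near $m_0$. By (A) it is a transversal.

\begin{lemma}\label{le-period}
If $U$ and $B$ are small enough, then for all $(m,c)\in U\times B$:

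1) if $\psi^c_1(m)=m$, then $\rho(a_c(m))=0$, so that $\Exp(m,c)$ is the
constant path $a_c(m)$;

2) if $\exp\phi(a_c(m))=e$, then $\phi(a_c(m))=0$.
\end{lemma}

\begin{proof}
Part 1) is the classical period bounding lemma. For small $c$, the vector
field $X=\rho(a_c)$ on $\R^n$ has a Lipschitz constant $\kappa<1$. An
integral curve $z$ with $z(1)=z(0)$ satisfies
\[
\dot z(\tau)=\int_0^1\big(X(z(\tau))-X(z(\tau'))\big)\,d\tau'.
\]
Thus $\max|\dot z|\le\kappa\max|\dot z|$, and $\dot z=0$. Part 2) holds
because $\exp$ is injective near $0\in\fk$.
\end{proof}

The next proposition is proved by the method of \cite[\S5]{CF1}, which
treats the case of trivial monodromy on a dense open set.

\begin{proposition}\label{pr-dense}
Let $\phi:A\to\fk$ be a Lie algebroid morphism and let $S\subset M$ be
dense. Then $A$ is integrable if and only if the zero section has a
neighborhood $W$ such that $W\cap N_m(A)\cap\ker\phi=\{0_m\}$ for all
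$m\in S$.
\end{proposition}

\begin{proof}
The condition is necessary by (B). Assume that it holds. Given $m_0$, choose
$U$ and $B$ as in Lemma~\ref{le-period}, and so that $a_c(m)\in W$ for
$(m,c)\in U\times B$. These vectors $a_c(m)$ form a neighborhood of
$0_{m_0}$ in $A$. By (B), it suffices to show that $c=0$ whenever
$a_c(m)\in N_m(A)$.

For such $(m,c)$, the paths $\Exp(m,0)$ and $\Exp(m,c)$ lie in one leaf.
Holonomy along a curve in this leaf gives a continuous map $h$ from a
neighborhood of $(m,0)$ to $U\times B$, with $h(m,0)=(m,c)$ and
$\Exp(h(w))\sim\Exp(w)$ for all $w$. Homotopic paths start at the same
point, so $h(y,0)=(y,c(y))$, where $c(y)$ is continuous and $c(m)=c$. Since
$\Exp(y,c(y))\sim0_y$, its base path is closed. By 1) of
Lemma~\ref{le-period}, it is the constant path $v(y)=a_{c(y)}(y)$, and hence
$v(y)\in N_y(A)$. By \eqref{expN} and 2) of Lemma~\ref{le-period},
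$\phi(v(y))=0$. Thus $c(y)=0$ for all $y\in S$ near $m$, and $c=0$ by
continuity.
\end{proof}

\section{The cotangent Lie algebroids of Poisson $\g$-manifolds}

\subsection{Review on Poisson actions}\label{review}
Let $(\g,\delta)$ be a Lie bialgebra. The bracket on $\g^*$ is given by
$([\xi,\eta],x)=\delta(x)(\xi,\eta)$. Let $\fd=\g\oplus\g^*$ be the double.
It contains $\g$ and $\g^*$ as subalgebras and has the invariant form
$\langle x+\xi,y+\eta\rangle=(x,\eta)+(y,\xi)$.

A {\it Poisson $\g$-manifold} is a Poisson manifold $(M,\pi)$ with a linear
map $x\mapsto\sigma_x$ from $\g$ to vector fields on $M$ such that
\begin{equation}\label{action}
[\sigma_x,\sigma_y]=-\sigma_{[x,y]},\qquad
\Lie_{\sigma_x}\pi=\sigma_{\delta(x)},\qquad x,y\in\g.
\end{equation}
The generators of a left Poisson action of a Poisson Lie group satisfy
\eqref{action}. Define
\[
\phi:\;T^*M\longrightarrow\g^*,\qquad(\phi(\alpha),x)=(\alpha,\sigma_x).
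\]
For a vector field $X$, the bracket of $T^*(M,\pi)$ satisfies
\[
([\alpha,\beta],X)=\tpi(\alpha)(\beta,X)-\tpi(\beta)(\alpha,X)
+(\Lie_X\pi)(\alpha,\beta).
\]
Taking $X=\sigma_x$ gives \eqref{morphism}. So $\phi$ is a Lie algebroid
morphism, as observed by Xu \cite{Xu}. By \cite{Lu-duke} (see also
\cite[\S1]{Al3}), $T^*(M,\pi)$ is a subalgebroid of a Lie algebroid
$A_\sigma=(M\times\g)\oplus T^*M$, with anchor $\rho$ and a morphism
$\hphi:A_\sigma\to\fd$ given by
\[
\rho(x,\alpha)=\tpi(\alpha)-\sigma_x,\qquad
\hphi(x,\alpha)=x+\phi(\alpha).
\]
For $m\in M$, put
\begin{equation}\label{Cm}
C_m=\ker\tpi_m\cap\ker\phi_m=\ker\rho_m\cap\ker\hphi_m.
\end{equation}
This is the annihilator of $\tpi(T_m^*M)+\sigma_\g(m)$ in $T^*_mM$.

\begin{definition}
Let $M_0$ be the open set of all $m\in M$ with $C_m=0$, that is, with
$\tpi(T_m^*M)+\sigma_\g(m)=T_mM$. The action is {\it transverse} if $M_0=M$,
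and {\it almost transverse} if $M_0$ is dense in $M$.
\end{definition}

\subsection{Integrability}

\begin{theorem}\label{th-int}
Let $(M,\pi)$ be a Poisson $\g$-manifold.

1) Let $S\subset M$ be dense. Then $(M,\pi)$ is integrable if and only if
the zero section of $T^*M$ has a neighborhood $W$ with
$W\cap N_m(T^*M)\cap C_m=\{0_m\}$ for all $m\in S$.

2) If the action is almost transverse, then $(M,\pi)$ and $A_\sigma$ are
integrable.
\end{theorem}

\begin{proof}
By \eqref{Cm}, part 1) is Proposition~\ref{pr-dense} for $\phi$. For 2),
apply the same proposition to $\phi$ and to $\hphi$ with $S=M_0$.
\end{proof}

\begin{remark}\label{re-area}
One may take for $S$ the set where $\pi$ has locally constant rank. There,
$N_m(T^*M)$ consists of the transverse derivatives of the symplectic areas
of spheres in the leaves \cite{CF2}. So integrability is decided by those
derivatives of areas that vanish along the $\g$-orbits.
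\end{remark}

When $\g^*$ is solvable, for example when $\delta=0$, the action need not
even be defined on all of $M$.

\begin{corollary}
Let $M'$ be a dense open union of symplectic leaves in a Poisson manifold
$(M,\pi)$. If $M'$ has an almost transverse Poisson action of a Lie
bialgebra $\g$ with $\g^*$ solvable, then $(M,\pi)$ is integrable.
\end{corollary}

\begin{proof}
Homotopies stay over a single leaf, so $N_m(T^*M)=N_m(T^*M')$ for $m\in M'$.
A simply connected solvable Lie group contains no circle subgroup, so
\eqref{expN} gives $N_m(T^*M')\subset C_m$. Thus $N_m(T^*M)=0$ on a dense
set. Apply Proposition~\ref{pr-dense} with $\fk=0$.
\end{proof}

\subsection{The cotangent Lie algebroid of a transverse action}\label{sec-P}
Assume that $M$ is connected and that the action is transverse. Then $\rho$
is surjective and $(\rho,\hphi)$ is injective. Let $D$ be a connected Lie
group with Lie algebra $\fd$. The vector fields $(\rho(a),\hphi(a)^l)$, for
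sections $a$ of $A_\sigma$, span a regular foliation of $M\times D$. It is
invariant under left multiplication by $D$. Fix $m_0\in M$, let $P$ be the
leaf through $(m_0,e)$, and let $\mu:P\to D$ be the projection. Put
\[
L=\{d\in D\mid dP=P\},\qquad
\F=\{w\in T_pP\mid p\in P,\ \mu_*w\in l_{\mu(p)}\g^*\}.
\]
Thus $\F$ is the pullback by $\mu$ of the transformation Lie algebroid of
the right action of $\g^*$ on $D$.

\begin{proposition}\label{pr-P}
The group $L$ is a Lie subgroup of $D$, not necessarily closed or connected.
Its Lie algebra is the Lagrangian subalgebra
\[
\fl=\{x+\phi(\alpha)\mid x\in\g,\ \alpha\in T^*_{m_0}M,\
\tpi(\alpha)=\sigma_x(m_0)\}.
\]
Moreover, $P\to M$ is a principal $L$-bundle, and as Lie algebroids
\[
A_\sigma\cong L\backslash TP,\qquad T^*(M,\pi)\cong L\backslash\F.
\]
\end{proposition}

\begin{proof}
A splitting of $\rho$ gives a principal connection on $M\times D\to M$ that
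is tangent to the foliation. Lifting paths, we see that the submersion
$P\to M$ is onto. Since $D$ permutes the leaves, the fibers of $P\to M$ are
the $L$-orbits. Give $L$ the manifold structure of the fiber over $m_0$,
whose tangent space at $e$ is $\hphi(\ker\rho_{m_0})=\fl$. A smooth map into
$M\times D$ with values in $P$ is smooth as a map into $P$. Hence $L$ is a
Lie group acting smoothly on $P$, and $P$ is a principal bundle.

We have $\dim\fl=\dim\ker\rho_{m_0}=\dim\g$. An element $x+\phi(\alpha)$ of
$\fl$ has square length $2(\alpha,\sigma_x)=2\pi(\alpha,\alpha)=0$. So $\fl$
is Lagrangian. Finally, $a\mapsto(\rho(a),\hphi(a)^l)|_P$ is a bracket
preserving bijection from sections of $A_\sigma$ to $L$-invariant vector
fields on $P$. The image of $(x,\alpha)$ lies in $\F$ exactly when $x=0$.
\end{proof}

\begin{example}\label{ex-GH}
Let $M=G/H$ be a Poisson homogeneous space with $G$ connected, and let
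$m_0=eH$. After passing to a cover of $G$, we have a homomorphism $G\to D$,
$g\mapsto\bar g$, integrating $\g\subset\fd$. Here $\fl$ is Drinfeld's
subalgebra \cite{Dr}. Let $L_0$ be the identity component of $L$. The right
action $(m,d)g=(g^{-1}m,d\bar g)$ of $G$ preserves $P$, and the orbits of
$L_0\times G$ in $P$ are open. Hence
\[
P=\{(gH,l\bar g^{-1})\mid g\in G,\ l\in L_0\},\qquad L=L_0\bar H.
\]
The bundle $L\backslash\F$ is then $G\times_H(\fl/\mathfrak h)$, which is
the description of $T^*(G/H,\pi)$ in \cite[\S4.3]{Lu-note}.
\end{example}

\section{A symplectic groupoid over $(M,\pi)$}

Let $G^*$ be a connected Lie group with Lie algebra $\g^*$, carrying a
multiplicative Poisson structure $\pi_{G^*}$ whose linearization at $e$ is
$\delta_*(\xi)(x,y)=(\xi,[x,y])$. The simply connected group always
qualifies. Recall that $\Lie_{\xi^l}\pi_{G^*}=\delta_*(\xi)^l$. If $\G$ is a
Lie groupoid with Lie algebroid $T^*(M,\pi)$, a {\it moment map} on $\G$
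will mean a Lie groupoid morphism $J:\G\to G^*$ that integrates $\phi$. The
source-simply-connected integration always has one \cite{MX,MM}.

\subsection{The Poisson groupoid $(M\times G^*\times M,\Pi)$}
Let $(M,\pi)$ be any Poisson $\g$-manifold. Let
$\Gamma=M\times G^*\times M$ be the groupoid over $M$ with
\[
s(m,u,m')=m,\quad t(m,u,m')=m',\quad
(m,u_1,m')(m',u_2,m'')=(m,u_1u_2,m'').
\]
Let $\{x_i\}$ and $\{\xi_i\}$ be dual bases of $\g$ and $\g^*$, and define
\begin{align}\label{Pi}
\Pi={}&(-\pi,0,0)+(0,\pi_{G^*},0)+(0,0,\pi)\\ \nonumber
&+\sum_i(\sigma_{x_i},0,0)\wedge(0,\xi_i^r,0)
+\sum_i(0,0,\sigma_{x_i})\wedge(0,\xi_i^l,0).
\end{align}
This bivector field has the form of a mixed product as in \cite{LM1}.
Related Poisson structures on trivial groupoids are studied in \cite{LP}.

\begin{lemma}\label{le-Pi}
$(\Gamma,\Pi)$ is a Poisson groupoid, and $t:(\Gamma,\Pi)\to(M,\pi)$ is
Poisson.
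\end{lemma}

\begin{proof}
The claim about $t$ is clear, and inversion sends $\Pi$ to $-\Pi$. It is
enough to check the Jacobi identity on functions of the forms $t^*f$, $s^*f$
and $F$, where $f\in C^\infty(M)$ and $F\in C^\infty(G^*)$. It holds for
three functions on $G^*$. The Hamiltonian vector fields of $t^*f$ and $s^*f$
are
\begin{equation}\label{Vf}
V_f=\big(0,\ (t^*\phi(df))^l,\ \tpi(df)\big),\qquad
V'_f=\big(-\tpi(df),\ (s^*\phi(df))^r,\ 0\big).
\end{equation}
By \eqref{morphism}, $[V_{f_1},V_{f_2}]=V_{\{f_1,f_2\}}$. Also
$[V_{f_1},V'_{f_2}]=0$ and $\{t^*f_1,s^*f_2\}=0$. Up to inversion, this
leaves only the triples $(t^*f,F_1,F_2)$. Write $f$ for $t^*f$, so that
$\{f,F\}=\sum_i(\sigma_{x_i}f)(\xi_i^lF)$. Then
\begin{align*}
&\{f,\{F_1,F_2\}\}-\{\{f,F_1\},F_2\}-\{F_1,\{f,F_2\}\}\\
&\quad=\sum_k(\sigma_{x_k}f)(\Lie_{\xi_k^l}\pi_{G^*})(dF_1,dF_2)
+\sum_{i,j}([\sigma_{x_i},\sigma_{x_j}]f)(\xi_i^lF_1)(\xi_j^lF_2)\\
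&\quad=\sum_{i,j}\big(\sigma_{[x_i,x_j]}f+[\sigma_{x_i},\sigma_{x_j}]f\big)
(\xi_i^lF_1)(\xi_j^lF_2),
\end{align*}
which vanishes by \eqref{action}. So $\Pi$ is Poisson.

The conormal vectors to the graph of multiplication are the triples
$(c_1,c_2,-c_3)$ with
\[
c_1=(\alpha_0,r_{u_2}^*\zeta,\alpha_1),\quad
c_2=(-\alpha_1,l_{u_1}^*\zeta,\alpha_2),\quad
c_3=(\alpha_0,\zeta,\alpha_2),\qquad \zeta\in T^*_{u_1u_2}G^*.
\]
For two such triples, consider
$\Pi(c_1,c_1')+\Pi(c_2,c_2')-\Pi(c_3,c_3')$. The terms in $\pi$ cancel in
pairs. Those in $\pi_{G^*}$ cancel because $\pi_{G^*}$ is multiplicative.
The mixed terms cancel because
\[
r_{u_2}\xi^r(u_1)=\xi^r(u_1u_2),\quad
r_{u_2}\xi^l(u_1)=l_{u_1}\xi^r(u_2),\quad
l_{u_1}\xi^l(u_2)=\xi^l(u_1u_2).
\]
Thus the graph is coisotropic.
\end{proof}

The next lemma contains Xu's result \cite{Xu} that a moment map is Poisson.

\begin{lemma}\label{le-Phi}
Let $(\G,\pi_\G)$ be a source-connected symplectic groupoid of $(M,\pi)$
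with a moment map $J$. Then $\Phi=(s,J,t):(\G,\pi_\G)\to(\Gamma,\Pi)$ is a
Poisson map and a groupoid morphism. It is an immersion at $\gamma$ if and
only if $t(\gamma)\in M_0$.
\end{lemma}

\begin{proof}
Clearly $\Phi$ is a morphism. The kernel of $s_*$ at $\gamma$ consists of
the vectors $\alpha^l$ with $\alpha\in T^*_{t(\gamma)}M$, and
$\Phi_*\alpha^l=(0,\phi(\alpha)^l,\tpi(\alpha))$. Hence
$\ker\Phi_*\cong C_{t(\gamma)}$, which proves the last claim.

The same formula and \eqref{Vf} show that the Hamiltonian vector fields of
$t^*f$ on $\G$ and on $\Gamma$ are $\Phi$-related. By inversion, so are
those of $s^*f$. For $F_1,F_2\in C^\infty(G^*)$, the bracket
$\{J^*F_1,J^*F_2\}$ vanishes at the units, because $J$ is constant on this
Lagrangian submanifold. Also $\pi_{G^*}(e)=0$. Therefore
$\Phi_*\pi_\G(\gamma)=\Pi(\Phi(\gamma))$ when $\gamma$ is a unit. The
$\Phi$-related Hamiltonian flows of $t^*f$ preserve $\pi_\G$ and $\Pi$, so
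they preserve the set of $\gamma$ where this equality holds. Their
generators $(df)^l$ span the tangent spaces of the connected source fibers.
So the equality holds everywhere.
\end{proof}

\subsection{The transverse case}
Let the assumptions and notation be as in \S\ref{sec-P}. Suppose that
$\g^*\subset\fd$ integrates to a homomorphism $G^*\to D$, $u\mapsto\bar u$,
as it does when $G^*$ is simply connected. Let $L$ act diagonally on the two
copies of $P$, and define
\[
\Gamma_\mu=L\backslash\{(p,u,p')\in P\times G^*\times P\mid
\mu(p)\bar u=\mu(p')\},
\]
with the product $[p,u_1,p'][p',u_2,p'']=[p,u_1u_2,p'']$. Fiber products of
this kind over $D$ are used in \cite{BIL} for homogeneous spaces, and in
\cite[\S3]{Al3} when $A_\sigma$ is assumed to be integrable. Symplectic
groupoids obtained from leaves of Poisson groupoids are studied in
\cite{LM3,Al2}.

\begin{theorem}\label{th-transverse}
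For a transverse action, $\Gamma_\mu$ is a Hausdorff Lie groupoid over $M$,
and the natural map $\Gamma_\mu\to\Gamma$ is an injective immersion. The
bivector field $\Pi$ is tangent to $\Gamma_\mu$ and makes it a symplectic
groupoid of $(M,\pi)$, with moment map $[p,u,p']\mapsto u$.
\end{theorem}

\begin{proof}
Identify the tangent spaces of $P$ with the fibers of $A_\sigma$. The
linearization of the equation $\mu(p)\bar u=\mu(p')$, for a tangent vector
$(a,r_u\xi,a')$ with $\xi\in\g^*$, is
\begin{equation}\label{linear}
\hphi(a)+\xi=\Ad_{\bar u}\hphi(a').
\end{equation}
The image of $\hphi$ contains $\g$, and $\g^*+\Ad_{\bar u}\g=\fd$. So the
equation defines a closed submanifold, which submerses onto the first factor
$P$. The group $L$ acts freely and properly on it. Thus $\Gamma_\mu$ is a
Hausdorff Lie groupoid of dimension $2\dim M$. The map to $\Gamma$ is
injective, since $p'=(m',\mu(p)\bar u)$ is determined by $p$, $u$ and $m'$.

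For $x\in\g$ and $u\in G^*$, define $x_u\in\g$ by the equality of covectors
$x_u^r(u)=x^l(u)$. Drinfeld's formula for the adjoint action on the double
(\cite{Dr}; see \cite[\S4.1]{Lu-note}), applied to $G^*$, reads
\[
\Ad_{\bar u}x=x_u+r_{u^{-1}}\tpi_{G^*}(x^l(u)).
\]
Let $c=(\alpha,x^l(u),\beta)$ be a covector at a point $(m,u,m')$ of
$\Gamma_\mu$. Put $a=(x_u,-\alpha)\in(A_\sigma)_m$ and
$a'=(x,\beta)\in(A_\sigma)_{m'}$. By \eqref{Pi},
\begin{align*}
\tilde\Pi(c)&=\big(-\tpi(\alpha)-\sigma_{x_u},\;\;
\phi(\alpha)^r+\tpi_{G^*}(x^l)+\phi(\beta)^l,\;\;\tpi(\beta)-\sigma_x\big)\\
&=\big(\rho(a),\;\;r_u(\Ad_{\bar u}\hphi(a')-\hphi(a)),\;\;\rho(a')\big).
\end{align*}
By \eqref{linear}, this is the image of a tangent vector of $\Gamma_\mu$.
Suppose that $\tilde\Pi(c)=0$. Then $a'$ lies in $\ker\rho_{m'}$, which has
dimension $\dim\g$. If also $a'=0$, then $\rho(a)=0$ and $\hphi(a)=0$, so
$a=0$ and $c=0$. Hence $\dim\ker\tilde\Pi\le\dim\g$, and $\Pi$ has rank at
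least $2\dim M$. It follows that $\Gamma_\mu\to\Gamma$ is an immersion and
that $T\Gamma_\mu$ is the image of $\tilde\Pi$. So $\Pi$ restricts to a
nondegenerate Poisson structure on $\Gamma_\mu$, and $t$ is Poisson.

Let $Q$ and $Q_\mu$ be the graphs of multiplication of $\Gamma$ and
$\Gamma_\mu$. Then $TQ_\mu=TQ\cap T(\Gamma_\mu^3)$. So a covector on
$\Gamma_\mu^3$ that annihilates $TQ_\mu$ extends to one on $\Gamma^3$ that
annihilates $TQ$. By Lemma~\ref{le-Pi}, $Q_\mu$ is coisotropic. The claim
about the moment map follows from \eqref{Vf}.
\end{proof}

\subsection{The symplectic groupoid $\Sigma$}
By Lemma~\ref{le-Phi}, the map $(s,J,t)$ is not an immersion at the points
where transversality fails. The following theorem shows that $(\Gamma,\Pi)$
still determines a symplectic groupoid if $M_0$ is dense.

\begin{theorem}\label{th-main}
Let $(M,\pi)$ be a Poisson $\g$-manifold with an almost transverse action.
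Then $(M,\pi)$ has a source-connected symplectic groupoid $\Sigma$ with a
moment map $J:\Sigma\to G^*$ such that the following hold.

1) The map $\Phi=(s,J,t):\Sigma\to(\Gamma,\Pi)$ is a morphism of Poisson
groupoids. It is an injective immersion on the dense open set $t^{-1}(M_0)$.

2) Let $\G$ be any source-connected Lie groupoid with Lie algebroid
$T^*(M,\pi)$ that has a moment map. Then the identity of $T^*(M,\pi)$
integrates to a unique morphism $\G\to\Sigma$, which is a surjective local
diffeomorphism. In particular, $\G$ is a symplectic groupoid of $(M,\pi)$.

3) If the action is transverse, then $\Sigma$ is Hausdorff. In the setting
of Theorem~\ref{th-transverse}, it is the source-connected component of the
units in $\Gamma_\mu$.
\end{theorem}

Property 2) determines $\Sigma$ up to a unique isomorphism. We prove
Theorem~\ref{th-main} in \S\ref{sec-proof}.

\begin{remark}
For $M=G/H$, Example~\ref{ex-GH} gives
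\[
\Gamma_\mu=\{(g_1H,u,g_2H)\mid\bar g_1^{-1}\bar u\,\bar g_2\in L\},
\]
a groupoid of the type found in \cite{BIL}. Under the assumptions of
\cite[\S5.4]{Lu-note}, take $G^*$ to be the connected subgroup of $D$ with
Lie algebra $\g^*$. Lu's groupoid $G\times_H(L/H)$ then has the moment map
$[g,lH]\mapsto gl(g^l)^{-1}$, and $(s,J,t)$ is injective on it. By 2), it is
isomorphic to $\Sigma$ as a Lie groupoid.
\end{remark}

\begin{remark}\label{re-hol}
The results also hold for holomorphic Poisson actions of complex Lie
bialgebras. Proposition~\ref{pr-dense} applies to the underlying real Lie
algebroids, and by \cite{LSX} the source-simply-connected integration of
$T^*(M,\pi)$ is a holomorphic symplectic groupoid. The null sections used in
\S\ref{sec-proof} are holomorphic over $M_0$, where $\tPhi$ is a holomorphic
immersion, and hence everywhere. The rest of the proof is unchanged.
\end{remark}

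\subsection{Examples}

\begin{example}
Let $M$ be a $G$-manifold that contains a Poisson homogeneous space
$(G/H,\pi)$ as a dense open orbit. If $\pi$ extends smoothly to $M$, then
\eqref{action} holds by continuity, and Theorem~\ref{th-main} applies. No
condition on the boundary is needed. This covers the Poisson structures of
Evens and Lu \cite{EL} on smooth orbit closures in varieties of Lagrangian
subalgebras, among them the wonderful compactification of an adjoint
semisimple group.

The simplest case is $M=\R$ with $\pi=0$, the vector field $z\partial_z$,
and $G^*=\R$. Here $\Sigma=T^*\R$ and $J(\zeta\,dz)=z\zeta$, so $\Phi$
collapses the fiber over $0$.
\end{example}

\begin{example}
Let a torus $T$ act on $(M,\pi)$ by Poisson automorphisms, so that
$\delta=0$. The $T$-orbits of symplectic leaves are called $T$-leaves. The
action is transverse on each of them, so each has a Hausdorff symplectic
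groupoid. If there are only finitely many $T$-leaves, the open ones have
dense union, and Theorem~\ref{th-main} applies to $M$. For the same reason
it applies to every closed $T$-invariant Poisson submanifold of $M$.
Examples are the products of flag varieties in \cite{LM2}, smooth Schubert
varieties, and the Bott--Samelson varieties of \cite{ElL}. Some spaces of
this kind have been integrated by other methods \cite{LM3,Al3}. We do not
determine here for which compact varieties in this example and the previous
one $\Sigma$ is Hausdorff.
\end{example}

\begin{example}\label{ex-nonint}
This variant of Weinstein's example \cite{We} shows that density is needed.
Let $I\subset S^1$ be any closed set with nonempty interior. Choose a
nonconstant function $a>0$ on $S^1$ with $a'=0$ off $I$, and a function $g$
with zero set $I$. Let $\pi_{S^2}$ be the invariant Poisson structure of
area $1$, and put $\pi=a(z)^{-1}\pi_{S^2}$ on $M=S^2\times S^1$. Rotations
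and the flow of $g(z)\partial_z$ give an action of $SO(3)\times\R$ that
preserves $\pi$, with $M_0=S^2\times(S^1\setminus I)$. By
Remark~\ref{re-area}, the monodromy groups are $\mathbb Z\,a'(z)\,dz$. Since
$a'$ takes arbitrarily small nonzero values, $(M,\pi)$ is not integrable. If
$I$ is a short arc, $M_0$ is a single open orbit whose complement has small
measure.
\end{example}

\begin{example}\label{ex-nonH}
An almost transverse action does not guarantee a Hausdorff integration. We
use a vanishing cycle with nontrivial holonomy, a mechanism familiar for
foliations (compare \cite{dHL}). Let
$M=\R^3\setminus\{(0,0,z)\mid z\ge0\}$, with coordinates $(y_1,y_2,z)$, and
let $\theta$ be the angle in the $(y_1,y_2)$-plane. Let $g(z)=e^{-1/z^2}$,
with $g(0)=0$. Let $f=g$ for $z>0$ and $f=0$ for $z\le0$. The vector fields
\[
X_i=\partial_{y_i}+f(z)\frac{\partial\theta}{\partial y_i}\,\partial_z
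\quad(i=1,2),\qquad Y=g(z)\partial_z
\]
are smooth on $M$ and commute. So $\pi=X_1\wedge X_2$ is Poisson, and the
flow of $Y$ is a Poisson action of $\R$ with $M_0=\{z\ne0\}$.

Let $\G$ be any Lie groupoid integrating $T^*(M,\pi)$. Since
$\{y_1,y_2\}=1$, the vector fields $\hat X_1=(-dy_2)^l$ and
$\hat X_2=(dy_1)^l$ commute. They lift $X_1$ and $X_2$. Start at the unit
over $(-1,-1,z)$ and follow $\hat X_1,\hat X_2,-\hat X_1,-\hat X_2$ for time
$2$ each. The end point $\gamma(z)$ depends continuously on $z$. For $z<0$
the square $[-1,1]^2\times\{z\}$ lies in a leaf, so $\gamma(z)$ is the
initial unit. If $\G$ were Hausdorff, $\gamma(0)$ would be a unit too. Then,
for small $z$, the source and target of $\gamma(z)$ would lie on one plaque
of a small foliation chart, and such a plaque is a graph over $(y_1,y_2)$.
But the target is $(-1,-1,h(z))$, where $h$ is the time $2\pi$ flow of
$f\partial_z$, and $h(z)>z$ for $z>0$. So $\G$ is not Hausdorff.
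\end{example}

\subsection{Proof of Theorem~\ref{th-main}}\label{sec-proof}
By Theorem~\ref{th-int} and \cite{MX}, $(M,\pi)$ has a
source-simply-connected symplectic groupoid $(\tS,\pi_{\tS})$. Let
$\tilde J$ be its moment map and let $\tPhi=(s,\tilde J,t)$. Call a smooth
local section $b$ of $s:\tS\to M$ {\it null} if $\tPhi(b(m))=(m,e,m)$ for
all $m$ in its domain. Let $Z\subset\tS$ be the union of the images of all
null sections. We will take $\Sigma$ to be the quotient of $\tS$ by $Z$.
This is modeled on the holonomy groupoids of \cite{De,Za}. Poisson
structures on holonomy groupoids appear in a different setting in \cite{AZ}.
We first prove three lemmas.

\begin{lemma}\label{le-Z1}
There is an open neighborhood $O$ of the units in $\tS$ such that $O\cap Z$
consists of units.
\end{lemma}

\begin{proof}
Use the notation of \S\ref{chart} for $A=T^*(M,\pi)$ and $K=G^*$. Let
$E(m,c)$ be the image of $1_m$ under the time one flow of $a_c^l$. For small
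$U$ and $B$, the map $E$ is a diffeomorphism from $U\times B$ onto an open
neighborhood of $1_{m_0}$. Suppose that a null section $b$ passes through
$E(m,c)$. For $y$ near $m$, write $b(y)=E(y,c(y))$ and $v(y)=a_{c(y)}(y)$.
Since $t(b(y))=y$, part 1) of Lemma~\ref{le-period} gives $\tpi(v(y))=0$. It
follows that $\exp\phi(v(y))=\tilde J(b(y))=e$, so $\phi(v(y))=0$ by part 2).
Thus $v(y)\in C_y$, and $c(y)=0$ for $y\in M_0$. Since $M_0$ is dense, $c=0$.
Take for $O$ the union of the sets $E(U\times B)$ over all $m_0\in M$.
\end{proof}

For a null section $b$ over an open set $U$, let
$l_b(\gamma)=b(s(\gamma))\gamma$. This is a diffeomorphism of $s^{-1}(U)$.

\begin{lemma}\label{le-Z2}
The map $l_b$ preserves $\pi_{\tS}$.
\end{lemma}

\begin{proof}
We have $\tPhi\circ l_b=\tPhi$. By Lemma~\ref{le-Phi}, $\tPhi_*$ sends both
$(l_b)_*\pi_{\tS}(\gamma)$ and $\pi_{\tS}(l_b(\gamma))$ to
$\Pi(\tPhi(\gamma))$. If $t(\gamma)\in M_0$, then $\tPhi_*$ is injective at
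$l_b(\gamma)$, so the two bivectors agree. Such $\gamma$ are dense because
$t$ is a submersion.
\end{proof}

\begin{lemma}\label{le-Z3}
If $m\in M_0$ and $\tPhi(\gamma)=(m,e,m)$, then $\gamma\in Z$.
\end{lemma}

\begin{proof}
On $t^{-1}(M_0)$, the map $\tPhi$ is a Poisson immersion of a symplectic
manifold. There, $\tilde\Pi=\tPhi_*\circ\tpi_{\tS}\circ\tPhi^*$ has the same
image as $\tPhi_*$. So $\tPhi$ maps each connected open subset of
$t^{-1}(M_0)$ into one symplectic leaf of $\Pi$ by a local diffeomorphism.
Hence suitable neighborhoods of $1_m$ and of $\gamma$ are mapped
diffeomorphically onto the same open subset of the leaf through $(m,e,m)$.
The resulting diffeomorphism between the two neighborhoods commutes with
$\tPhi$. It carries the unit section near $m$ to a null section through
$\gamma$.
\end{proof}

We now construct $\Sigma$. Pointwise products and inverses of null sections
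are null. If $k$ is a local bisection and $b$ is null, then
$y\mapsto k(y)\,b(t(k(y)))\,k(y)^{-1}$ is null. So $Z$ is a normal
subgroupoid contained in the isotropy. Let $j:\tS\to\Sigma=Z\backslash\tS$
be the quotient morphism.

Every point of $\tS$ has an open neighborhood $V$ such that
$\gamma_1\gamma_2^{-1}\in O$ for all $\gamma_1,\gamma_2\in V$ with the same
target. By Lemma~\ref{le-Z1}, $j$ is injective on $V$. These sets give an
atlas on $\Sigma$ whose transition maps are locally of the form $l_b$. The
source fiber of $\Sigma$ over $m$ is the quotient of that of $\tS$ by a
discrete subgroup of the isotropy group at $m$, so it is connected and
Hausdorff. Thus $\Sigma$ is a source-connected Lie groupoid with Lie
algebroid $T^*(M,\pi)$, and $j$ is a local diffeomorphism.

By Lemma~\ref{le-Z2}, the symplectic form descends to $\Sigma$. It is
multiplicative, because $j$ induces a surjective local diffeomorphism on
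composable pairs. Since $\tilde J(Z)=\{e\}$, the map $\tilde J$ descends to
a moment map $J$ on $\Sigma$.

To prove 1), by Lemma~\ref{le-Phi} only injectivity remains. Suppose that
$\gamma_1,\gamma_2\in\tS$ have the same image under $\tPhi$, with target in
$M_0$. Then $\gamma_1^{-1}\gamma_2\in Z$ by Lemma~\ref{le-Z3}, so
$j(\gamma_1)=j(\gamma_2)$.

To prove 2), let $J'$ be the moment map of $\G$. The identity of
$T^*(M,\pi)$ integrates to a morphism $j':\tS\to\G$, which is a surjective
local diffeomorphism. A morphism from a source-connected Lie groupoid is
determined by its Lie algebroid morphism. This gives the uniqueness in 2),
and it gives $J'\circ j'=\tilde J$. If $j'(\gamma)$ is a unit, a local
inverse of $j'$ lifts the unit section of $\G$ to a local section through
$\gamma$, and this section is null. So $\ker j'\subset Z$, and $j$ factors
through a surjective local diffeomorphism $\G\to\Sigma$. The pullback of the
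symplectic form makes $\G$ a symplectic groupoid of $(M,\pi)$.

To prove 3), let $M_0=M$. By 1), $\Phi$ is a continuous injection into a
Hausdorff space, so $\Sigma$ is Hausdorff. In the setting of
Theorem~\ref{th-transverse}, let $\G$ be the source-connected component of
the units in $\Gamma_\mu$. The map $\G\to\Sigma$ from 2), followed by
$\Phi$, is the injection $\G\to\Gamma$. So $\G\to\Sigma$ is an isomorphism.
It is symplectic, since both Poisson structures are restrictions of $\Pi$.
This completes the proof of Theorem~\ref{th-main}. \qed

\end{document}
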